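# An elementary solution of Kadison's problem for subfactors with expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every irreducible subfactor with expectation of a factor with separable predual contains a maximal abelian subalgebra of the ambient factor. We give a short, self-contained proof of this theorem of Popa and Marrakchi. The type III case comes down to a second moment computation for a random sum of isometries. The deepest result used is Tomita's theorem $JMJ=M'$.

## 1. Introduction

In 1967 Kadison asked whether a subfactor $N\subset M$ with $N'\cap M=\mathbb C$ must contain a maximal abelian $*$-subalgebra (masa) of $M$. We give a new proof of the following answer.

**Theorem.** *Let $N\subset M$ be a unital inclusion of von Neumann algebras with separable preduals, with a faithful normal conditional expectation $E:M\to N$. If $N'\cap M\subset N$, then $N$ contains a masa of $M$.*

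This covers every irreducible inclusion of factors with expectation and with separable preduals. It therefore contains the main theorem of Marrakchi's paper [Ma25, Theorem A], without its hypothesis on the bicentralizer.

### Previous results

Popa [Po81] proved the theorem for factors $N$ of type II. Ge and Popa [GP98] showed that it can fail without the expectation.

Marrakchi [Ma25] proved it for factors $N$ that are not of type $\mathrm{III}_1$, and for type $\mathrm{III}_1$ factors with trivial bicentralizer. In [Ma26] he removed that restriction and treated reducible inclusions as well. In type $\mathrm{III}_1$, both proofs use ultrapowers and the relative bicentralizer flow to reduce to an amenable subfactor.

Houdayer and Marrakchi [HM26] then proved that every type $\mathrm{III}_1$ factor has trivial bicentralizer. The relative bicentralizer conjecture was proved in [OAI26] and [Zh26], and it also implies the theorem, by [Ma25, Theorem D].

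The simplest previous proof known to us is Zhou's [Zh26], which gives exactly the statement above and avoids bicentralizers. Zhou first develops a Poisson boundary theory for general von Neumann algebras. This provides an inner completely positive map whose fixed points are $N'\cap M$. In about seven further pages he constructs finite-dimensional subalgebras of $N$ with asymptotically minimal relative commutants, and passes from these to a masa.

### What is new

The statement is known; the proof in type III is new. It uses no bicentralizers, ultrapowers, cores, subtypes $\mathrm{III}_\lambda$, hyperstates or Poisson boundaries. It also has no intermediate matrix or amenable subalgebra: the projections of the masa are produced directly.

Let $\Omega$ be the GNS vector of an $E$-invariant faithful normal state, and let $x=x^*\in\ker E$. We look for a vector $\eta$ for which the functional $y\mapsto\langle y\eta,\eta x\rangle$ on $M$ has norm much smaller than $\|\eta\|^2$. There are three steps.

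1. A vector $\eta=\Omega b^*$ works, where $b\in N$ is a random sum of isometries.
2. The condition on $\eta$ is open and homogeneous, and $\overline{\Omega N}=\overline{N\Omega}$. So some $\eta=a\Omega$ works, where $a\in N$ is a contraction.
3. Contractions are strong limits of coisometries $w$. The projection $w^*w$ is the one we need.

Because of the homogeneity in step 2, we never have to control the operator norm or the modular spectrum of $b$.

### Credit for ideas

The construction by successive partitions and the argument for finite $N$ are Popa's [Po81]. Proposition 2 is a form of his local quantization principle, stated with predual norms as in [Po21, Ma25]. Lemma 1 is a variant of Marrakchi's weak relative Dixmier property [Ma19], and our short proof borrows from [Ma25, Theorem 4.2] the idea of first averaging into the center of $N$. Random phases were used by Haagerup [Ha85] and again in [Ma25, §2]. The dilation in step 3 is classical, and related dilations appear in [Ha85, Zh26]. We prove everything that we need from these papers.

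## 2. Preliminaries

Besides elementary von Neumann algebra theory, we use three textbook facts [KR, Chapters 6, 7 and 9].

* **Comparison.** In a type III algebra with separable predual, every projection with central support $1$ is equivalent to $1$. Such an algebra contains a sequence of isometries with mutually orthogonal ranges.
* **Tomita's theorem.** Let $\Omega$ be a cyclic and separating vector for $M$, and let $S=J\Delta^{1/2}$ be the polar decomposition of the closure of $x\Omega\mapsto x^*\Omega$. Then $\Delta$ is injective, $J$ is an antiunitary involution fixing $\Omega$, and $JMJ=M'$.
* **Radon–Nikodym in the commutant.** Let $\varphi=\langle\,\cdot\,\Omega,\Omega\rangle$. The hermitian functionals $f$ on $M$ with $-\varphi\le f\le\varphi$ are exactly the functionals $\langle\,\cdot\,\Omega,T\Omega\rangle$, where $T\in M'$ is a self-adjoint contraction.

We write $c(q)$ for the central support in $N$ of a projection $q\in N$.

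### Corners

If $q\in N$ is a nonzero projection, then $qNq\subset qMq$, with the restriction of $E$, satisfies the hypotheses of the theorem. To see this, choose partial isometries $w_i\in N$ with $w_0=q$, $w_i^*w_i\le q$ and $\sum_i w_iw_i^*=c(q)$. Let $y\in(qNq)'\cap qMq$ and put $\tilde y=\sum_i w_iyw_i^*$. For $a\in N$,
$$a\tilde y=\sum_{i,j}w_j(w_j^*aw_i)yw_i^*=\sum_{i,j}w_jy(w_j^*aw_i)w_i^*=\tilde ya .$$
Hence $\tilde y\in N$, and $y=q\tilde yq\in qNq$.

By the type decomposition, we can write $1=\sum_k q_k$ with each $q_kNq_k$ finite or of type III. If $A_k\subset q_kNq_k$ is a masa of $q_kMq_k$, then $\bigoplus_kA_k$ is a masa of $M$. We may therefore work under the following assumption.

**Standing assumption.** The algebra $N$ is finite or of type III. We fix a faithful normal state $\varphi=\varphi\circ E$ on $M$, chosen to be tracial on $N$ if $N$ is finite.

This assumption passes to each corner $qNq\subset qMq$, with the state $\varphi_q=\varphi(q)^{-1}\varphi|_{qMq}$.

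### The right action

Represent $M$ on the GNS space $H$ of $\varphi$, with cyclic vector $\Omega$. The space $H$ is separable, and inner products are linear in the first variable. Put $\|x\|_2=\|x\Omega\|$.

The formula $\eta x=Jx^*J\eta$ defines a right action of $M$ that commutes with the left action. It satisfies
$$\langle\eta x,\eta'\rangle=\langle\eta,\eta'x^*\rangle,\qquad \Omega x=Jx^*\Omega=\Delta^{1/2}x\Omega .$$
Since $\Delta^{1/2}$ is positive and injective,
$$[y,x]=\langle y\Omega,\Omega x\rangle$$
is an inner product on $M$, known as the self-polar form. Its norm $\|x\|_s=[x,x]^{1/2}$ satisfies
$$\|x\|_s^2\le\|x\|_2\,\|x^*\|_2\le\|x\|^2. \tag{1}$$

The orthogonal projection $e$ onto $\overline{N\Omega}$ is given by $ex\Omega=E(x)\Omega$. Since $E(x^*)=E(x)^*$, the unitary $2e-1$ commutes with $S$. By uniqueness of the polar decomposition it commutes with $J$. Thus
$$\overline{\Omega N}=J\,\overline{N\Omega}=\overline{N\Omega}. \tag{2}$$

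Finally, put
$$X=\{x\in M:\ x=x^*,\ \|x\|\le1,\ E(x)=0\}.$$
For self-adjoint $x$, equation (2) shows that $\Omega x=Jx\Omega$ is orthogonal to $N\Omega$ exactly when $E(x)=0$. Together with Radon–Nikodym and $JMJ=M'$, this gives
$$\{[\,\cdot\,,x]:x\in X\}=\{f\in M_*:\ -\varphi\le f\le\varphi,\ f|_N=0\}. \tag{3}$$

## 3. Averaging

**Lemma 1.** *If $x\in X$, then $0$ lies in the strong closure of the convex hull of $\{v^*xv: v\in N,\ v^*v=1\}$.*

*Proof.* Let $C$ be this closure. It is convex and weak-operator compact, and it is contained in $X$. It is stable under $y\mapsto v^*yv$ for every isometry $v\in N$.

Choose $y\in C$ minimizing $\|y\|_2$. By the parallelogram law, every minimizing sequence in $C$ converges to $y$ in $\|\cdot\|_2$. Since $C$ is bounded and $M'\Omega$ is dense, such a sequence converges strongly.

Put $h=E(y^*y)$. We claim that for each $n\geq 1$ there is an isometry $v_n\in N$ such that
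$$\varphi(u^*v_n^*hv_nu)\le\varphi(h)+1/n\qquad\text{for every unitary }u\in N. \tag{4}$$
If $N$ is finite, take $v_n=1$. If $N$ is of type III, choose a central element $t\in N$ and a projection $p\in N$ with
$$t\le h,\qquad php\le(t+1/n)p,\qquad c(p)=1.$$
For a factor, take $t=\min\operatorname{sp}(h)$ and $p=1_{[t,t+1/n]}(h)$. In general, put $e_k=1_{[0,k/n)}(h)$ and $c_k=c(e_{k+1})-c(e_k)$ for $k\ge0$, and take $t=\sum_k(k/n)c_k$ and $p=\sum_kc_ke_{k+1}$. By comparison there is an isometry $v_n\in N$ with $v_nv_n^*=p$. Since $t$ is central,
$$u^*v_n^*hv_nu\le t+1/n\le h+1/n,$$
which proves (4).

For each unitary $u\in N$, we now have
$$\|u^*v_n^*yv_nu\|_2^2\le\|yv_nu\|_2^2=\varphi(u^*v_n^*hv_nu)\le\|y\|_2^2+1/n .$$
So $u^*v_n^*yv_nu$ is a minimizing sequence, and it converges strongly to $y$. Comparing with the case $u=1$ gives $u^*yu=y$. Hence $y\in N'\cap M\subset N$, and $y=E(y)=0$. ∎

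## 4. Finding one good projection

**Proposition 2.** *Let $x\in X$ and $\varepsilon>0$. Every nonzero projection $q\in N$ dominates a nonzero projection $p\in N$ such that*
$$|[y,x]|\le\varepsilon\,\varphi(p)\,\|y\|\qquad\text{for all }y\in pMp. \tag{5}$$

It suffices to treat $q=1$. Indeed, the restriction $g$ of $\varphi(q)^{-1}[\,\cdot\,,x]$ to $qMq$ satisfies $-\varphi_q\le g\le\varphi_q$ and vanishes on $qNq$. Apply (3), and then the case $q=1$, to the inclusion $qNq\subset qMq$. This gives a nonzero $p\le q$ with $\|g|_{pMp}\|\le\varepsilon\varphi_q(p)$, which is (5).

### Proof when $N$ is of type III

Fix isometries $s_1,s_2,\dots\in N$ with mutually orthogonal ranges.

**Step 1. There is $b\in N$ with $\|b^*xb\|_s<\varepsilon\,\varphi(b^*b)$.**

Fix $n$ with $2/n<\varepsilon^2$. By Lemma 1 there is a finite convex combination $x_1=\sum_k\mu_kr_k^*xr_k$, with isometries $r_k\in N$, such that $\|x_1s_l\Omega\|\le n^{-1/2}$ for $l=1,\dots,n$.

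For $i=(k,l)$ with $1\le l\le n$, put $v_i=r_ks_l$ and $\lambda_i=\mu_k/n$. The $v_i$ are isometries and $\sum_i\lambda_i=1$. Define
$$m=\sum_i\lambda_iv_i^*xv_i=\frac1n\sum_{l=1}^ns_l^*x_1s_l,$$
$$\zeta=\sum_i\lambda_iv_i\Omega v_i^*=\sum_k\mu_k\,r_k\Big(\frac1n\sum_{l=1}^ns_l\Omega s_l^*\Big)r_k^* .$$
Since $m$ is self-adjoint, (1) gives $\|m\|_s\le\|m\|_2\le n^{-1/2}$. The vectors $s_l\Omega s_l^*$ are orthonormal, so also $\|\zeta\|\le n^{-1/2}$.

Let the $z_i$ be independent random variables, uniformly distributed on the unit circle, and put
$$b=\sum_i\sqrt{\lambda_i}\,z_iv_i .$$
Then $\mathbb E\,\varphi(b^*b)=1$, and
$$b^*xb=m+\sum_{i\ne j}\sqrt{\lambda_i\lambda_j}\;\bar z_iz_j\;v_i^*xv_j .$$
The constant function $1$ and the functions $\bar z_iz_j$, for ordered pairs $i\ne j$, are orthonormal. Hence
$$\mathbb E\,\|b^*xb\|_s^2=\|m\|_s^2+\sum_{i\ne j}\lambda_i\lambda_j\|v_i^*xv_j\|_s^2 . \tag{6}$$
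For all $i,j$, moving the left factor $v_i^*$ and the right factor $v_j$ across the inner product gives
$$\|v_i^*xv_j\|_s^2=\langle v_i^*xv_j\Omega,\ \Omega v_i^*xv_j\rangle=\langle x(v_j\Omega v_j^*),\ (v_i\Omega v_i^*)x\rangle .$$
Adding the nonnegative terms with $i=j$ to (6), we obtain
$$\mathbb E\,\|b^*xb\|_s^2\le\|m\|_s^2+\langle x\zeta,\zeta x\rangle\le\|m\|_s^2+\|\zeta\|^2\le\frac2n<\varepsilon^2 .$$
Therefore $\mathbb E\,\|b^*xb\|_s<\varepsilon=\varepsilon\,\mathbb E\,\varphi(b^*b)$. Some value of $b$ thus has the required property.

**Step 2. Passing from right to left.**

For $\eta\in H$, put
$$F(\eta)=\sup\{|\langle y\eta,\eta x\rangle|:\ y\in M,\ \|y\|\le1\},$$
and let
$$U=\{\eta\in H:\ F(\eta)<\varepsilon\|\eta\|^2\}.$$
The set $U$ is open, because $|F(\eta)-F(\eta')|\le(\|\eta\|+\|\eta'\|)\|\eta-\eta'\|$. It is also stable under multiplication by positive scalars.

Take $b$ from Step 1. For $\|y\|\le1$, the Cauchy–Schwarz inequality and (1) give
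$$|\langle y\Omega b^*,\Omega b^*x\rangle|=|[y,b^*xb]|\le\|b^*xb\|_s .$$
Since $\|\Omega b^*\|^2=\|Jb\Omega\|^2=\varphi(b^*b)$, it follows that $\Omega b^*\in U$.

By (2), the open set $U$ then meets $N\Omega$. After rescaling, we get $a\in N$ with $\|a\|\le1$ and $a\Omega\in U$.

**Step 3. Passing from a contraction to a projection.**

Put
$$a_l=a(1-s_ls_l^*),\qquad w_l=a_l+(1-a_la_l^*)^{1/2}s_l^* .$$
Since $a_ls_l=0$, we have $w_lw_l^*=1$. Since $\sum_l\|s_l^*\Omega\|^2\le1$, we also have
$$\|w_l\Omega-a\Omega\|\le2\|s_l^*\Omega\|\longrightarrow0 .$$
So for large $l$, the coisometry $w=w_l$ satisfies $w\Omega\in U$.

Let $p=w^*w$, a nonzero projection in $N$ with $\varphi(p)=\|w\Omega\|^2$. For $y\in pMp$,
$$|[y,x]|=|\langle(wyw^*)\,w\Omega,\ w\Omega x\rangle|\le F(w\Omega)\,\|y\|\le\varepsilon\,\varphi(p)\,\|y\| .$$
This is (5). ∎

### Proof when $N$ is finite (Popa)

Here $\varphi(ay)=\varphi(ya)$ for all $a\in N$ and $y\in M$. This says that $S^*a\Omega=a^*\Omega$ for $a\in N$. Hence $\Delta a\Omega=a\Omega$, and so $a\Omega=\Omega a$.

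For a nonzero projection $p\in N$, put $\rho(p)=\|pxp\|_2^2/\varphi(p)$. For $y\in pMp$,
$$|[y,x]|=|\langle y\Omega,\Omega pxp\rangle|\le\|y\|\,\varphi(p)^{1/2}\|pxp\|_2=\rho(p)^{1/2}\varphi(p)\,\|y\| .$$
So we must make $\rho(p)$ small. It is enough to find $p$ with $\rho(p)\le\frac34\rho(1)$. The same statement, applied to $pxp$ in the corner by $p$, then gives $p'\le p$ with $\rho(p')\le\frac34\rho(p)$, and we iterate.

We may assume $x\ne0$. Isometries in $N$ are unitary, so Lemma 1 gives a unitary $u\in N$ with
$$\operatorname{Re}\langle u^*xu\Omega,x\Omega\rangle<\tfrac12\|x\|_2^2 .$$
By norm approximation we may assume that $u$ has finite spectrum, with spectral projections $p_1,\dots,p_r$. The element $x_0=\sum_ip_ixp_i$ commutes with $u$, so
$$\|x\|_2<\|u^*xu-x\|_2\le2\|x-x_0\|_2 .$$
The vectors $p_ixp_j\Omega$ are mutually orthogonal. Hence
$$\sum_i\varphi(p_i)\rho(p_i)=\|x_0\|_2^2=\|x\|_2^2-\|x-x_0\|_2^2\le\tfrac34\rho(1).$$
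Since $\sum_i\varphi(p_i)=1$, some $p_i$ satisfies $\rho(p_i)\le\frac34\rho(1)$. ∎

## 5. Proof of the theorem

Choose a sequence $(x_n)_{n\ge1}$ in $X$ such that every tail of $(x_n\Omega)$ is dense in $X\Omega$.

Starting from $\mathcal P_0=\{1\}$, we construct successively finer countable partitions of unity $\mathcal P_n$ by projections of $N$, such that
$$|[y,x_n]|\le\tfrac1n\,\varphi(p)\,\|y\|\qquad(p\in\mathcal P_n,\ y\in pMp). \tag{7}$$
Under each $q\in\mathcal P_{n-1}$, take a maximal family of mutually orthogonal nonzero projections of $N$ satisfying the inequality in (7). The family is countable because $\varphi$ is faithful, and its sum is $q$ by Proposition 2. Let $\mathcal P_n$ be the union of these families.

All these projections commute, so they lie in some masa $A$ of $N$. We show that $A'\cap M=A$.

Let $x\in X\cap A'$. For every $n$ we have $x=\sum_{p\in\mathcal P_n}pxp$ strongly, so (7) gives
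$$|[x,x_n]|\le\frac1n\sum_{p\in\mathcal P_n}\varphi(p)=\frac1n .$$
Along a subsequence, $x_n\Omega\to x\Omega$, and hence $\Omega x_n=Jx_n\Omega\to\Omega x$. Therefore $[x,x]=0$, so $x=0$.

Now let $y\in A'\cap M$ be self-adjoint with $\|y\|\le\frac12$. Since $E$ is $A$-bimodular, $y-E(y)$ belongs to $X\cap A'=\{0\}$. Thus $y\in A'\cap N=A$. Such elements span $A'\cap M$, so $A'\cap M=A$. ∎
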